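\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mi}{\mathfrak m}

\begin{document}

\title[Depth stability for powers of edge ideals]{An Elementary Proof of Depth Stability for Powers of Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. N. Trung found the limit of $\depth R/I(G)^n$ for every graph $G$, showed that the depth stays at this limit once it gets there, and gave a sharp bound for when this happens. We give a short self-contained proof of these results. It rests on one lemma about augmenting paths, and it uses no local cohomology, simplicial homology or Rees algebras.
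\end{abstract}

\maketitle

\section*{Introduction}

For a homogeneous ideal $I$ of a polynomial ring $R=K[x_1,\ldots,x_r]$ over a field, the sequence $\depth R/I^n$ is eventually constant by a theorem of Brodmann \cite{B}. The first exponent $n\geqslant 1$ from which it is constant is the \emph{index of depth stability} $\dstab(I)$. This paper concerns the edge ideal $I(G)$ of a finite simple graph $G$ without isolated vertices. We identify the vertices of $G$ with the variables of $R$ and each edge with the product of its ends, so that $I(G)$ is generated by the edges.

Our aim is a simple proof of the two main theorems of T. N. Trung \cite[Theorems 4.4 and 4.6]{Tr}. The first gives the limit and reduces the index to connected graphs.

\medskip

\noindent{\bf Theorem \ref{limit}.} {\it Suppose that $G$ has connected components $G_1,\ldots,G_p$, exactly $s$ of which are bipartite. Then
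\begin{enumerate}
\item the least value of $\depth R/I(G)^n$ for $n\geqslant 1$ is $s$;
\item $\dstab(I(G))$ is the least $n\geqslant 1$ with $\depth R/I(G)^n=s$;
\item $\dstab(I(G))=\sum_{i=1}^p\dstab(I(G_i))-p+1$.
\end{enumerate}}

\medskip

The second bounds the index. Write $v(G)$ for the number of vertices and $\varepsilon_0(G)$ for the number of \emph{leaf edges}, that is, edges with an end of degree one. For connected $G$ define $k(G)$ as follows. If $G$ is a tree, then $k(G)=1$. If $G$ is any other bipartite graph, then $2k(G)$ is the length of a longest cycle. If $G$ is nonbipartite, then $2k(G)-1$ is the length of a longest odd cycle.

\medskip

\noindent{\bf Theorem \ref{bound}.} {\it If $G$ has connected components $G_1,\ldots,G_p$, then
$$\dstab(I(G))\leqslant v(G)-\varepsilon_0(G)-\sum_{i=1}^p k(G_i)+1.$$}

We also reprove the case of equality found in \cite[Theorem 5.1]{Tr}; see Theorem~\ref{sharp}.

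The proof in \cite{Tr} draws on two separate theories. For nonbipartite graphs it uses the description of associated primes in \cite{CMS} and their persistence \cite{MMV}. For bipartite graphs it uses the equality of ordinary and symbolic powers \cite{SVV}, the Cohen--Macaulay property of the Rees algebra together with \cite{EH}, and Takayama's formula for local cohomology \cite{Ta}. Later work has produced stronger statements. Exact formulas for $\dstab(I(G))$ in terms of ear decompositions are given in \cite{LT} and \cite{LTT}, the latter taking Theorem~\ref{limit} as its starting point. Wang and Lu \cite{WL} have recently found a formula for the whole depth function, from which they recover the limit and the index. Their proof combines Takayama's formula, Alexander duality, the homology of secant complexes and Frank's theorem on joins. We do not recover these exact formulas, and we need none of the results in this paragraph.

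We work with the modules $I^n/I^{n+1}$, where $I=I(G)$. As observed by H\`a, N. V. Trung and T. N. Trung \cite[Section 3]{HTT}, they split into tensor products over the components. Thus only depth zero and depth one have to be recognized. Depth zero is detected by a socle element, and depth one by a homomorphism on the maximal ideal that does not extend to $R$. In both cases we write down such an object for one value of $n$, and pass from $n$ to $n+1$ by multiplying by an edge. The main saving is that a single matching lemma, Lemma~\ref{blossom}, justifies this step in both cases and also gives the lower bound on the depth.

Several ingredients have earlier sources. The translation of powers into matchings is taken from \cite{MMV}. The conclusions of Lemma~\ref{blossom} can be deduced from \cite{SVV} and \cite{MMV}; our direct proof is an instance of Edmonds' blossom argument \cite{Ed}. The monomial in Lemma~\ref{witness} is essentially the one used in \cite{CMS} and \cite{Tr}, and the property by which we control it is the factor-critical or matching-covered property used in \cite{LT,LTT,WL}. Lemma~\ref{one} replaces \cite[Lemma 3.1]{Tr} and the appeal to \cite{EH}. Related persistence results for first local cohomology are proved with degree complexes in \cite{HLT,Ko}.

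Section 1 contains the two combinatorial lemmas. Sections 2 and 3 deal with connected nonbipartite and connected bipartite graphs, and Section 4 deduces the main theorems. Section 5, which is not needed for them, shows that the bound is sharp.

\section{Preliminaries}

Throughout, $I=I(G)$, $\mi=(x_1,\ldots,x_r)$ and
$$L_n=L_n(G):=I^n/I^{n+1}\qquad(n\geqslant 0).$$
We use two textbook facts about nonzero finitely generated graded modules; see \cite[Chapter 1]{BH}. First, $\depth L$ is the least $i$ with $\Ext^i_R(K,L)\ne0$. Second, depth is additive on tensor products over $K$ of modules over polynomial rings in disjoint variables. This follows from the Auslander--Buchsbaum formula by tensoring minimal free resolutions.

The \emph{order} $\ord(u)$ of a monomial $u$ is the largest $n$ with $u\in I^n$. The classes $[u]$ of the monomials of order $n$ form a $K$-basis of $L_n$. For every variable $x$ we have
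$$\ord(u)\leqslant\ord(xu)\leqslant\ord(u)+1\qquad\text{and}\qquad 2\ord(u)\leqslant\deg u.$$
Call a variable $z$ \emph{spare} in $u$ if $z$ divides $u$ and $\ord(u/z)=\ord(u)$. Thus $u$ has a spare variable if and only if $\deg u>2\ord(u)$.

Let $\Gamma(u)$ be the graph with one vertex for each occurrence of a variable in $u$, two occurrences being adjacent when the variables are adjacent in $G$. Then $\ord(u)$ is the size of a maximum matching of $\Gamma(u)$. Given a matching $M$ of a graph, an \emph{augmenting path} joins two unmatched vertices, and its edges lie alternately outside and inside $M$. If some matching $M'$ has $|M|+j$ edges, then there are $j$ vertex-disjoint augmenting paths, namely among the components of the symmetric difference of $M$ and $M'$.

\begin{lem}\label{blossom}
Suppose that $z$ is spare in $u$ and $\ord(zu)>\ord(u)$. Then $G$ is nonbipartite, and $\ord(eu)=\ord(u)+1$ for some edge $e$.
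\end{lem}

\begin{proof}
Let $M$ be any maximum matching of $\Gamma(u)$ that misses a copy $z_0$ of $z$. The graph $\Gamma(zu)$ has one new vertex $z_1$ and contains an augmenting path. Since $M$ is maximum in $\Gamma(u)$, one end of the path is $z_1$. The other end is $z_0$, for otherwise we could replace $z_1$ by $z_0$ and obtain an augmenting path in $\Gamma(u)$. Identifying $z_1$ with $z_0$ gives an odd cycle $B$ of $\Gamma(u)$ whose vertices other than $z_0$ are matched to one another by $M$. Its image in $G$ is a closed walk of odd length, so $G$ is nonbipartite.

Let $x_0y_0$ be an edge of $B$, lying over the edge $e=xy$ of $G$, and let $x_1,y_1$ be the new vertices of $\Gamma(eu)$. Clearly $\ord(eu)\geqslant\ord(u)+1$. If the inequality is strict, then $\Gamma(eu)$ contains two disjoint augmenting paths. Each contains a new vertex, hence exactly one, and one of the two paths avoids $z_0$. Say that it runs from an unmatched vertex $a\notin B$ of $\Gamma(u)$ to $x_1$. Follow it from $a$, reading $x_0$ for $x_1$, and stop at the first vertex $b$ of $B$. This gives an alternating path in $\Gamma(u)$ whose last edge is not in $M$, because no edge of $M$ leaves $B$. Switch $M$ along this path, and replace the edges of $M$ in $B$ by the perfect matching of the path $B-b$. The new matching of $\Gamma(u)$ covers $a$, $z_0$ and every vertex covered by $M$, a contradiction.
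\end{proof}

For a connected graph $G$ put
$$\delta(G):=v(G)-\varepsilon_0(G)-k(G).$$
If $G$ is nonbipartite, a \emph{test monomial} is a variable. If $G$ is bipartite with sides $X$ and $Y$, a test monomial is a product $xy$ with $x\in X$ and $y\in Y$. A product of edges may have repeated factors or be empty.

\begin{lem}\label{witness}
If $G$ is connected, then there is a monomial $u$ such that $tu$ is a product of $\delta(G)+1$ edges for every test monomial $t$.
\end{lem}

\begin{proof}
If $G$ is a star, possibly a single edge, then $\delta(G)=0$ and we take $u=1$. Otherwise let $W$ be the set of vertices of degree at least two. It induces a connected subgraph, every vertex of $G$ has a neighbor in $W$, and $|W|=v(G)-\varepsilon_0(G)$. Let $C\subseteq W$ be the vertex set of a cycle that defines $k(G)$. If $G$ is a tree, let $C$ consist of two adjacent vertices of $W$.

We grow a connected set $S$ from $C$ to $W$, one vertex at a time, together with a monomial $u_S$ such that
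\begin{equation}\label{grow}
u_S/t\text{ is a product of edges for each test monomial $t$ supported in }S.
\end{equation}
Start with $u_C=\prod_{x\in C}x$. Deleting the variables of $t$ from the cycle leaves paths with even numbers of vertices, and for a tree $u_C/t=1$. So \eqref{grow} holds for $C$.

If $S\ne W$, choose $w\in W\setminus S$ with a neighbor $a\in S$, let $b\in S$ be a neighbor of $a$, and put $u_{S\cup\{w\}}=wa\,u_S$. Property \eqref{grow} is clear for those $t$ not divisible by $w$. If $w$ divides $t$, then $t'=tb/w$ is a test monomial supported in $S$, and $u_{S\cup\{w\}}/t=(ab)(u_S/t')$ is again a product of edges.

Let $u=u_W$. Given any test monomial $t$, replace each of its variables by a neighbor in $W$ to get a test monomial $t'$. Then $tu=(tt')(u/t')$ is a product of edges. Its degree is $\deg t+2|W|-|C|=2(|W|-k(G)+1)=2(\delta(G)+1)$.
\end{proof}

\section{Depth zero for connected nonbipartite graphs}

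The socle of $L_n$ is spanned by classes of monomials. Hence $\depth L_n=0$ if and only if some monomial $u$ satisfies
\begin{equation}\label{socle}
\ord(u)=n\quad\text{and}\quad\ord(xu)=n+1\text{ for every variable }x.
\end{equation}

\begin{lem}\label{zero}
If $\depth L_n=0$, then $G$ is nonbipartite and $\depth L_{n+1}=0$.
\end{lem}

\begin{proof}
A monomial $u$ as in \eqref{socle} has degree at least $2n+1$, so it has a spare variable. By Lemma~\ref{blossom}, $G$ is nonbipartite and $\ord(eu)=n+1$ for some edge $e$. Then $eu$ satisfies \eqref{socle} with $n+1$ in place of $n$.
\end{proof}

\begin{prop}\label{nonbip}
If $G$ is connected and nonbipartite, then there is an integer $d$ with $0\leqslant d\leqslant\delta(G)$ such that $\depth L_n=0$ exactly when $n\geqslant d$.
\end{prop}

\begin{proof}
For $n=\delta(G)$ the monomial of Lemma~\ref{witness} has degree $2n+1$, so it satisfies \eqref{socle}. Now apply Lemma~\ref{zero}.
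\end{proof}

\section{Depth one for connected bipartite graphs}

In this section $G$ is connected and bipartite, with sides $X$ and $Y$. Lemma~\ref{zero} gives $\depth L_n\geqslant1$ for all $n$, and Lemma~\ref{blossom} gives
\begin{equation}\label{spare}
\ord(zu)=\ord(u)\quad\text{whenever $z$ is spare in $u$.}
\end{equation}

Call a homomorphism $\varphi\colon\mi\to L_n$ \emph{trivial} if it is multiplication by an element of $L_n$. The module $\Ext^1_R(K,L_n)$ is the cokernel of $L_n\to\Hom_R(\mi,L_n)$. So $\depth L_n=1$ if and only if there is a nontrivial $\varphi$, and we may take it homogeneous for the $\mathbb Z^r$-grading. Write the multidegree of a homogeneous $\varphi$ as a Laurent monomial $u$, and put $\deg\varphi=\deg u$. Then
$$\varphi(x)=c_x[xu]\qquad\text{for each variable }x,$$
with \emph{coefficients} $c_x\in K$. If $xu$ is not a monomial of order $n$, then $\varphi(x)=0$ and we set $c_x=0$. The word monomial on its own always means a monomial of $R$.

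\begin{lem}\label{one}
We have $\depth L_n=1$ if and only if there is a homogeneous $\varphi\colon\mi\to L_n$ with $\deg\varphi\leqslant2n$ whose coefficients are not all equal.
\end{lem}

\begin{proof}
Let $\varphi$ be homogeneous of multidegree $u$. If $\varphi$ is trivial and nonzero, then $u$ is a monomial of order $n$ and $\varphi$ is multiplication by some $c[u]$. If moreover $\deg u\leqslant 2n$, then every $xu$ has order $n$, so all coefficients equal $c$. This proves sufficiency.

Conversely, let $\varphi$ be nontrivial. If all its coefficients equal $c$, then $c\ne0$ and every $xu$ is a monomial of order $n$. As $r\geqslant2$, it follows that $u$ is a monomial, of order $n$ or $n-1$. In the first case $\varphi$ is trivial, and in the second $\depth L_{n-1}=0$. Both are impossible, so the coefficients are not all equal.

It remains to rule out $\deg u>2n$. Assume this inequality. We first show that $u$ is a monomial of order $n$. Choose $x$ with $\varphi(x)\ne0$, and a variable $z$ that is spare in $xu$. If $z=x$, we are done. Otherwise note that $x\varphi(z)=z\varphi(x)\ne0$ by \eqref{spare}, so $zu$ is also a monomial of order $n$. Hence $u$ is a monomial divisible by $z$, and
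$$n-1=\ord(xu/z)-1\leqslant\ord(u/z)\leqslant\ord(u)\leqslant n.$$
If $\ord(u)=n-1$, then $z$ is spare in $u$, and $\ord(zu)=n$ contradicts \eqref{spare}. So $\ord(u)=n$.

Since $\deg u>2n$, some variable $y$ is spare in $u$. After subtracting multiplication by $c_y[u]$ from $\varphi$, we may assume that $\varphi(y)=0$. As $\varphi$ is still nontrivial, $\varphi(w)\ne0$ for some variable $w$. Then $\ord(wu)=n$, so $y$ is spare in $wu$ as well. Now \eqref{spare} gives $0\ne y\varphi(w)=w\varphi(y)=0$, a contradiction.
\end{proof}

\begin{prop}\label{bip}
If $G$ is connected and bipartite, then there is an integer $d$ with $0\leqslant d\leqslant\delta(G)$ such that $\depth L_n\geqslant1$ for all $n$, with equality exactly when $n\geqslant d$.
\end{prop}

\begin{proof}
Let $n=\delta(G)$ and take $u$ from Lemma~\ref{witness}. Then $\deg u=2n$ and $xyu\in I^{n+1}$ for $x\in X$ and $y\in Y$. In particular $\ord(xu)=n$. Put $\varphi(x)=[xu]$ for $x\in X$ and $\varphi(y)=0$ for $y\in Y$. These values satisfy the Koszul relations $a\varphi(b)=b\varphi(a)$ for all variables $a,b$, so they define a homomorphism $\mi\to L_n$. Its coefficients are $1$ on $X$ and $0$ on $Y$. By Lemma~\ref{one}, $\depth L_n=1$.

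Now let $n$ be any index with $\depth L_n=1$, and take $\varphi$ as in Lemma~\ref{one}, of multidegree $u$. For any edge $e$, the map $e\varphi\colon\mi\to L_{n+1}$ has degree at most $2n+2$. It has the same coefficients as $\varphi$, because a monomial $exu$ of degree at most $2n+3$ cannot lie in $I^{n+2}$. Hence $\depth L_{n+1}=1$.
\end{proof}

\section{Depths of powers for arbitrary graphs}

The following standard argument leads from $L_n$ back to $R/I^n$; compare \cite[Theorem 1.2]{HH} and \cite[Section 4]{HTT}.

\begin{lem}\label{transfer}
Let $s,d\geqslant 0$. Suppose that $\depth L_n\geqslant s$ for all $n\geqslant0$, with equality exactly when $n\geqslant d$. Then the same holds for $\depth R/I^{n+1}$.
\end{lem}

\begin{proof}
Use the exact sequences $0\to L_n\to R/I^{n+1}\to R/I^n\to0$, starting from $R/I^0=0$. By induction, $\Ext^i_R(K,R/I^n)=0$ for all $i<s$ and all $n$. Therefore
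$$0\to\Ext^s_R(K,L_n)\to\Ext^s_R(K,R/I^{n+1})\to\Ext^s_R(K,R/I^n)$$
is exact. The middle term is nonzero for $n\geqslant d$, and it vanishes for $n<d$ by induction.
\end{proof}

\begin{thm}\label{limit}
Suppose that $G$ has connected components $G_1,\ldots,G_p$, exactly $s$ of which are bipartite. Then
\begin{enumerate}
\item the least value of $\depth R/I(G)^n$ for $n\geqslant 1$ is $s$;
\item $\dstab(I(G))$ is the least $n\geqslant 1$ with $\depth R/I(G)^n=s$;
\item $\dstab(I(G))=\sum_{i=1}^p\dstab(I(G_i))-p+1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $u_i$ is a monomial in the vertices of $G_i$ for each $i$, then $\ord(u_1\cdots u_p)=\sum_i\ord(u_i)$. Comparing monomial bases, we obtain an isomorphism of $R$-modules
$$L_n(G)\cong\bigoplus_{n_1+\cdots+n_p=n}L_{n_1}(G_1)\otimes_K\cdots\otimes_KL_{n_p}(G_p),$$
where $L_{n_i}(G_i)$ is formed over the polynomial ring on the vertices of $G_i$. Thus
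$$\depth L_n(G)=\min_{n_1+\cdots+n_p=n}\ \sum_{i=1}^p\depth L_{n_i}(G_i).$$
Let $d_i$ be the integer attached to $G_i$ by Proposition~\ref{nonbip} or~\ref{bip}. Each sum on the right is at least $s$, with equality exactly when $n_i\geqslant d_i$ for all $i$. So $\depth L_n(G)\geqslant s$, with equality exactly when $n\geqslant\sum_id_i$. Lemma~\ref{transfer} now yields (1), (2) and
\begin{equation}\label{sum}
\dstab(I(G))=d_1+\cdots+d_p+1.
\end{equation}
Applied to $G_i$ alone, this reads $\dstab(I(G_i))=d_i+1$, and (3) follows.
\end{proof}

\begin{thm}\label{bound}
If $G$ has connected components $G_1,\ldots,G_p$, then
$$\dstab(I(G))\leqslant v(G)-\varepsilon_0(G)-\sum_{i=1}^pk(G_i)+1.$$
\end{thm}

\begin{proof}
Insert $d_i\leqslant\delta(G_i)$ into \eqref{sum}.
\end{proof}

\section{Sharpness for trees and unicyclic graphs}

A connected graph with exactly one cycle is called \emph{unicyclic}.

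\begin{thm}\label{sharp}
Equality holds in Theorem~\ref{bound} if each component of $G$ is a tree or a unicyclic graph whose cycle does not have length $4$.
\end{thm}

By \eqref{sum} we need $d_i\geqslant\delta(G_i)$ for each component. This follows from the next two lemmas, the first of which is a converse to the constructions of Sections 2 and 3.

\begin{lem}\label{converse}
Suppose that $G$ is connected and bipartite with $\depth L_n=1$, or unicyclic and nonbipartite with $\depth L_n=0$. Then there is a Laurent monomial $u$ such that $tu$ is a product of $n+1$ edges for every test monomial $t$.
\end{lem}

\begin{proof}
In the bipartite case take $\varphi$ as in Lemma~\ref{one}, of multidegree $u$. If $c_a\ne c_b$, then $a\varphi(b)=b\varphi(a)$ forces $abu\in I^{n+1}$. Having degree at most $2n+2$, the monomial $abu$ is then a product of $n+1$ edges. Since $G$ is connected, this happens for some edge $ab$, so $u$ has the same degree in $X$ as in $Y$. It therefore cannot happen when $a$ and $b$ lie on the same side. Thus the coefficients take one value on $X$ and another on $Y$, and $u$ is as required.

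In the nonbipartite case take $u$ as in \eqref{socle}. It suffices to show that $\deg u=2n+1$. If not, $u$ is divisible by $fyz$, where $f$ is a product of $n$ edges and $y,z$ are variables. Apply the first paragraph of the proof of Lemma~\ref{blossom} to the matching given by $f$. Switching along the path from $z_1$ to $z_0$ shows that $fz^2$ is a product of $n+1$ edges. The same holds for $fy^2$, so $(fyz)^2$ is a product of $2n+2$ edges. The edges occurring an odd number of times in this product are even in number and form a subgraph with all degrees even. As the only cycle of $G$ is odd, there are no such edges. Hence $fyz\in I^{n+1}$, contrary to $\ord(u)=n$.
\end{proof}

\begin{lem}\label{count}
Let $G$ be a tree or a unicyclic graph whose cycle does not have length $4$. If $u$ and $n\geqslant0$ satisfy the conclusion of Lemma~\ref{converse}, then $n\geqslant\delta(G)$.
\end{lem}

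\begin{proof}
Put $k=k(G)$. We may assume that $G$ has at least two edges. Consider a relation $\prod_ee^{a_e}=1$ among the edges, with integer exponents. Removing leaves one at a time shows that $a_e=0$ off the cycle. Consecutive exponents on the cycle then sum to zero, so they all vanish if the cycle is odd.

Suppose that $G$ is bipartite. Edges are test monomials, so we can write $u=\prod_ee^{m_e}$ with integers $m_e$ whose sum is $n$. Each non-leaf edge $e$ is the middle edge of a path with edges $f,e,g$. Then $fg/e$ is a test monomial, so
\begin{equation}\label{middle}
(fg/e)\,u\text{ is a product of edges.}
\end{equation}
Exponents off the cycle are unique. Hence $m_e\geqslant1$ for each non-leaf edge off the cycle. Also $m_e\geqslant0$ for each leaf edge $e$, because $fu$ is a product of edges for any edge $f\ne e$. For a tree this gives $n\geqslant v(G)-1-\varepsilon_0(G)=\delta(G)$. Otherwise let $e_1,\ldots,e_{2k}$ be the edges of the cycle in order, with indices modulo $2k$. The sum of the exponents of $e_i$ and $e_{i+3}$ does not depend on the chosen expression. Since $2k\geqslant6$, the edge $e_{i+3}$ differs from $e_{i-1},e_i,e_{i+1}$, so \eqref{middle} for these three edges gives $m_{e_i}+m_{e_{i+3}}\geqslant1$. Summing over $i$ yields $\sum_im_{e_i}\geqslant k$. There are $v(G)-\varepsilon_0(G)-2k$ non-leaf edges off the cycle, so $n\geqslant\delta(G)$.

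Suppose that $G$ is nonbipartite, so that all exponents are unique. Fix a vertex $z$ on the cycle and write $zu=\prod_ee^{m_e}$, where $m_e\geqslant0$ and $\sum_em_e=n+1$. If $f_1,\ldots,f_{2j}$ are the edges of a walk from $z$ to $x$, then
$$xu=zu\cdot\frac{f_2f_4\cdots f_{2j}}{f_1f_3\cdots f_{2j-1}}$$
is a product of edges. Hence $m_e\geqslant1$ whenever $e$ occurs exactly once in such a walk, and in an odd position. This applies to the $k$ edges in odd positions on the cycle, counted from $z$. It also applies to each of the $v(G)-\varepsilon_0(G)-(2k-1)$ non-leaf edges off the cycle: the odd cycle lets us reach such an edge with either parity, and we can continue one step beyond it. Adding up gives $n+1\geqslant\delta(G)+1$.
\end{proof}

\end{document}
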